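\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\Theta}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calA}{\mathcal{A}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Differential forms and the Gauss map]{Theta constants, differential forms and the Gauss map: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the holomorphic differential forms built from two second order theta constants by Dalla Piazza, Fiorentino, Grushevsky, Perna and Salvati Manni are non-zero, by changing basis and evaluating at a scalar period matrix. We also give a direct proof of their criterion for a principally polarized abelian variety to be decomposable.
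\end{abstract}
\maketitle

\section*{Introduction}
Holomorphic differential forms on quotients of the Siegel space $\calH_g$ were used by Freitag \cite{Fre75} as obstructions to unirationality. Theta series supply many candidates for such forms, and the difficulty is usually to show that a given candidate is not zero. In degree $N-1$, where $N:=g(g+1)/2$, constructions were found by Freitag \cite{Fre75,Fre78} and by Salvati Manni \cite{SM87}. Dalla Piazza, Fiorentino, Grushevsky, Perna and Salvati Manni \cite{DFGPS} connected the two by means of a third, which goes as follows.

Let $\partial$ be the symmetric matrix of operators $\frac{1+\de_{ij}}2\frac{\partial}{\partial\tau_{ij}}$. To two second order theta constants one attaches the matrix
$$
 A_{\ep,\de}:=\T[\de]^2\,\partial\bigl(\T[\ep]/\T[\de]\bigr)=\T[\de]\,\partial\T[\ep]-\T[\ep]\,\partial\T[\de].
$$
Write $A_{\ep,\de}^{ad}$ for its adjugate, and $d\check\tau$ for the matrix of $(N-1)$-forms dual to $d\tau$ (see section \ref{sec:forms}). The first main theorem of \cite{DFGPS} reads:

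\begin{thm}\label{thm:forms}
Let $g\ge2$, and let $\ep,\de\in\FF_2^g$ be distinct. Put $\Gamma=\Gamma_g(2,4)$ if $g$ is odd and $\Gamma=\Gamma_g^*(2,4)$ if $g$ is even. Then
$$
 \omega:=\tr(A_{\ep,\de}^{ad}\,d\check\tau)
$$
is a non-zero holomorphic $(N-1)$-form on $\calA_g(\Gamma)=\calH_g/\Gamma$.
\end{thm}

Invariance follows formally from the theta transformation formula, so the real assertion is that $\omega\neq0$. In \cite{DFGPS} this is proved by working on the divisor $\T[\ep]=0$ and invoking, through the heat equation, the theorem that a vanishing theta constant generically gives an ordinary double point of the theta divisor \cite{GSM09}. The construction was generalized by Perna \cite{Per15}. Determinants of the same kind are studied in \cite{GIMS22}, where the non-degeneracy condition for the theta-null form is again obtained from ordinary double points.

Our proof uses nothing about the theta divisor or the zeros of theta constants. A change of basis of $\ZZ^g$ makes $\ep$ and $\de$ differ in every coordinate. At a scalar period matrix $A_{\ep,\de}$ is diagonal by symmetry, and each diagonal entry is now a non-zero multiple of the Wronskian of the two second order theta constants of genus one. Hence $\det A_{\ep,\de}\not\equiv0$.

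The other main theorem of \cite{DFGPS} concerns a principally polarized abelian variety (ppav) with a symmetric theta divisor.

\begin{thm}\label{thm:quadric}
A ppav $(X,\T)$ of dimension $g\ge2$ is a product of ppav of smaller dimension if and only if some quadric in $\PP^{g-1}$ contains the Gauss image of every two-torsion point that is a smooth point of $\T$.
\end{thm}

The original proof uses identities from \cite{GSM04} to reduce to the rank criterion of Sasaki and Salvati Manni \cite{Sas83,SM94}. We use neither. Riemann's quartic formula shows at once that such a quadric contains the whole Gauss image, a fact noted in \cite{DFGPS} as a by-product. The theta divisor is then covered by straight lines, which forces it to be reducible. This second step is a special case of the classical dominance of the Gauss map \cite[\S4.4]{BL04}, and we prove it in full. Its ideas are not new: they are the method of characteristics for the eikonal equation, and the principle that a degenerate Gauss map leads to a ruling by subtori \cite{GH79}.

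Section \ref{sec:notation} lists the textbook facts that we use. Section \ref{sec:grad} contains the identity for gradients, from which Theorem \ref{thm:quadric} is deduced in section \ref{sec:dec}. Section \ref{sec:forms} reviews forms of degree $N-1$, and section \ref{sec:proof} proves Theorem \ref{thm:forms}. The last two sections do not depend on sections \ref{sec:grad} and \ref{sec:dec}.

\section{Definitions and notation}\label{sec:notation}

\subsection{Siegel modular varieties}
The space $\calH_g$ consists of the symmetric complex $g\times g$ matrices with positive definite imaginary part. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Sp(2g,\ZZ)$ put $J:=c\tau+d$ and $\gamma\tau:=(a\tau+b)J^{-1}$. With $d\tau:=(d\tau_{ij})$ and $dV:=\bigwedge_{i\le j}d\tau_{ij}$ one has
\begin{equation}\label{eq:dtau}
 \gamma^*d\tau=J^{-t}\,d\tau\,J^{-1},\qquad \gamma^*dV=(\det J)^{-g-1}dV.
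\end{equation}
The group $\Gamma_g(2,4)$ consists of those $\gamma\equiv1_{2g}\bmod 2$ for which the diagonals of $b$ and $c$ are divisible by $4$. Its subgroup $\Gamma_g^*(2,4)$ is the kernel of the character
$$
 \chi(\gamma):=(-1)^{\tr(a-1_g)/2}.
$$
Holomorphic forms on the orbifold $\calA_g(\Gamma)$ are the $\Gamma$-invariant holomorphic forms on $\calH_g$.

\subsection{Theta functions}
We represent elements of $\FF_2$ by $0$ and $1$. For $m=[\ep,\de]\in\FF_2^{2g}$ let
$$
 \theta_m(\tau,z):=\sum_{n\in\ZZ^g+\ep/2}e^{\pi i\,n^t\tau n+2\pi i\,n^t(z+\de/2)},\qquad \theta:=\theta_0 .
$$
As a function of $z$ it has the parity of $\ep\cdot\de$, which is called the parity of $m$. The second order theta constants are
\begin{equation}\label{eq:series}
 \T[\sigma](\tau):=\theta_{[\sigma,0]}(2\tau,0)=\sum_{n\in\ZZ^g,\ n\equiv\sigma\bmod2}e^{\pi i\,n^t\tau n/2},\qquad\sigma\in\FF_2^g.
\end{equation}
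We need two classical formulas; see \cite[Ch.~IV, V]{Igu72}, \cite[Ch.~II]{Mum83}, or the recent account \cite[Ch.~I, II]{FSM26}. The first is the transformation formula
\begin{equation}\label{eq:transf}
 (\T[\ep]\T[\de])(\gamma\tau)=\chi(\gamma)\det J\cdot(\T[\ep]\T[\de])(\tau),
\end{equation}
valid for all $\gamma\in\Gamma_g(2,4)$ and all $\ep,\de$. It is often stated for the squares $\theta_m(\tau,0)^2$, which span the same space as these products. The second is Riemann's quartic formula, in which we omit $\tau$:
\begin{multline}\label{eq:riemann}
 \sum_{m\in\FF_2^{2g}}\theta_m(z_1)\theta_m(z_2)\theta_m(z_3)\theta_m(z_4)\\
 =2^g\,\theta(\tfrac{z_1+z_2+z_3+z_4}2)\,\theta(\tfrac{z_1+z_2-z_3-z_4}2)\,\theta(\tfrac{z_1-z_2+z_3-z_4}2)\,\theta(\tfrac{z_1-z_2-z_3+z_4}2).
\end{multline}

\subsection{Theta divisors}
Every ppav is of the form $X=\CC^g/\Lambda$, with $\Lambda=\ZZ^g+\tau\ZZ^g$, polarized by the divisor $\T$ of $\theta(\tau,\cdot)$. The Gauss map sends a smooth point $z$ of $\T$ to $[\nabla\theta(z)]\in\PP^{g-1}$. The other symmetric theta divisors are the translates of $\T$ by two-torsion points, so this choice does not affect Theorem \ref{thm:quadric}.

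The first Chern class of a divisor $D$ on $X$ is a Hermitian form $H_D$ on $\CC^g$, additive in $D$, whose imaginary part is integral on $\Lambda$. If $D$ is effective and non-zero, then $H_D$ is positive semidefinite and non-zero. The form $H_\T$ is positive definite, its imaginary part is unimodular on $\Lambda$, and no non-zero translation of $X$ preserves $\T$. See \cite[Ch.~2--4]{BL04}.

\section{Gradients along the theta divisor}\label{sec:grad}
Fix $\tau$, and for odd $m=[\ep,\de]$ put $v_m:=\nabla\theta_m(0)$. The function $\theta_m(z)$ equals $\theta(z+x_m)$ times a nowhere vanishing factor, where $x_m:=(\tau\ep+\de)/2$. So the two-torsion point $x_m$ lies on $\T$. If it is a singular point then $v_m=0$, and otherwise $[v_m]$ is its Gauss image.

\begin{lm}\label{lm:span}
A quadratic form $Q$ that vanishes at $v_m$ for all odd $m$ vanishes at $\nabla\theta(z)$ for every zero $z$ of $\theta$.
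\end{lm}
\begin{proof}
Choose $y$ with $\theta(y)\ne0$. Apply \eqref{eq:riemann} to $(z+y,z-y,w,w)$ and to $(z+y,z-y,w,-w)$. In the second case the right side contains the factor $\theta(z)=0$. Subtracting cancels the even $m$ and leaves
$$
 \sum_{m\text{ odd}}\theta_m(z+y)\theta_m(z-y)\,\theta_m(w)^2=2^{g-1}\theta(y)^2\,\theta(z+w)\theta(z-w).
$$
The terms of degree two in $w$ give
$$
 \sum_{m\text{ odd}}\theta_m(z+y)\theta_m(z-y)\,v_mv_m^t=-2^{g-1}\theta(y)^2\,\nabla\theta(z)\nabla\theta(z)^t .
$$
Since $Q(v)$ is a linear function of $vv^t$, the lemma follows.
\end{proof}

\section{The criterion for decomposability}\label{sec:dec}
Let $Y:=\{z\in\CC^g:\theta(z)=0,\ \nabla\theta(z)\ne0\}$ be the preimage of the smooth locus of $\T$. By a \emph{line of zeros} we mean an affine complex line in $\CC^g$ on which $\theta$ vanishes identically.

\begin{proof}[{\bf Proof of Theorem \ref{thm:quadric}}]
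Suppose $X=X_1\times X_2$ as a ppav, so that $\T=(\T_1\times X_2)\cup(X_1\times\T_2)$, and pick non-zero vectors $w_i$ tangent to $X_i$. Each tangent hyperplane of $\T$ contains $w_1$ or $w_2$. The Gauss image therefore lies on the quadric $\{[p]:(p^tw_1)(p^tw_2)=0\}$.

Now let $X$ be indecomposable, and let $B$ be a symmetric matrix whose quadratic form vanishes at the Gauss images of the smooth two-torsion points. We must show that $B=0$. By Lemma \ref{lm:lines} below, $Y$ is non-empty and no non-empty open subset of it is covered by lines of zeros. This has the following consequence:
\begin{itemize}
\item[$(*)$] a holomorphic vector field tangent to $Y$ whose direction is constant along each of its integral curves is zero.
\end{itemize}
Indeed, on the open set where the field is non-zero its integral curves are open pieces of lines, and these are lines of zeros by the identity theorem.

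Put $p:=\nabla\theta$, and let $M$ be the Hessian matrix of $\theta$. Lemma \ref{lm:span} gives $p^tBp=0$ on $Y$, so $\xi:=Bp$ is tangent to $Y$. Differentiating $p^tBp=0$ along $Y$ gives $u^tM\xi=0$ for every vector $u$ with $u^tp=0$. Thus $M\xi=\lambda p$ for a holomorphic function $\lambda$ on $Y$. Along an integral curve of $\xi$ we then have
$$
 \dot\xi=BM\xi=\lambda\xi,
$$
so the direction of $\xi$ is constant, and $\xi=0$ by $(*)$. The equation $Bp=0$ says that each row of $B$ is a constant vector field tangent to $Y$. Using $(*)$ again we get $B=0$.
\end{proof}

\begin{lm}\label{lm:lines}
If $X$ is indecomposable, then $\T$ is reduced and irreducible, and the points lying on no line of zeros are dense in $Y$.
\end{lm}
\begin{proof}
The first claim is standard \cite[\S4.3]{BL04}; we recall a proof. Suppose $\T=D_1+D_2$ with both $D_i$ effective and non-zero, and define a $\CC$-linear map $e$ by $H_\T(ex,y)=H_{D_1}(x,y)$. It is self-adjoint, has eigenvalues in $[0,1]$, and is neither $0$ nor $1$. By unimodularity it preserves $\Lambda$. The product of its non-zero eigenvalues on $\Lambda\otimes\RR$ is, up to sign, a coefficient of the characteristic polynomial, hence an integer. So these eigenvalues all equal $1$, and $e$ is an orthogonal projection. Then $\Lambda=e\Lambda\oplus(1-e)\Lambda$ decomposes $X$ as a ppav, a contradiction.

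For a closed subgroup $T\ne0$ of the real torus $X$ put
$$
 Z_T:=\{x\in X: x+T\subset\T\}=\bigcap_{t\in T}(\T-t).
$$
This is a Zariski closed subset of $\T$. It is proper, because $T$ does not preserve $\T$, and so it is nowhere dense in $\T$ by irreducibility. There are only countably many $T$, each being the annihilator of a subgroup of the character group $\ZZ^{2g}$. By Baire's theorem the points outside all $Z_T$ are dense in $\T$. Finally, if $z+\CC w$ is a line of zeros, then the image of $z$ lies in $Z_T$, where $T$ is the closure of the image of $\CC w$ in $X$.
\end{proof}

\section{Review of differential forms of degree $N-1$}\label{sec:forms}
For $i\le j$ let
$$
 d\check\tau_{ij}=d\check\tau_{ji}:=\pm\frac{1+\de_{ij}}2\bigwedge_{k\le l,\ (k,l)\ne(i,j)}d\tau_{kl},
$$
with the sign fixed by $d\check\tau_{ij}\wedge d\tau_{ij}=\frac{1+\de_{ij}}2\,dV$. The numerical factor compensates for the off-diagonal entries occurring twice in a trace; it is implicit in the arXiv version of \cite{DFGPS} and explicit in \cite{Per15}.

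For a symmetric matrix $P$ of holomorphic functions, $\eta=\tr(P\,d\check\tau)$ is then the unique holomorphic $(N-1)$-form satisfying the matrix identity $\eta\wedge d\tau=P\,dV$. In particular $\eta=0$ only if $P=0$. Pulling this identity back by $\gamma$ and using \eqref{eq:dtau} gives the familiar rule
\begin{equation}\label{eq:pullback}
 \gamma^*\tr(P\,d\check\tau)=(\det J)^{-g-1}\tr\bigl(J^tP(\gamma\tau)J\,d\check\tau\bigr).
\end{equation}

\section{Non-vanishing of the differential forms}\label{sec:proof}
With $f:=\T[\ep]$ and $h:=\T[\de]$, the holomorphic symmetric matrix $A_{\ep,\de}$ is determined by
\begin{equation}\label{eq:oneform}
 \tr(A_{\ep,\de}\,d\tau)=h\,df-f\,dh=h^2\,d(f/h).
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{thm:forms}}]
Write $A=A_{\ep,\de}$, and let $\gamma\in\Gamma_g(2,4)$. By \eqref{eq:transf}, $\gamma$ fixes $f/h=fh/h^2$ and multiplies $h^2$ by $\chi(\gamma)\det J$. From \eqref{eq:oneform} and \eqref{eq:dtau} we get $A(\gamma\tau)=\chi(\gamma)\det J\cdot JA(\tau)J^t$, and taking adjugates,
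$$
 A^{ad}(\gamma\tau)=\chi(\gamma)^{g-1}(\det J)^{g+1}\,J^{-t}A^{ad}(\tau)J^{-1}.
$$
By \eqref{eq:pullback} this means $\gamma^*\omega=\chi(\gamma)^{g-1}\omega$, so $\omega$ is $\Gamma$-invariant for either parity of $g$. An invertible matrix has non-zero adjugate, so the next proposition shows that $\omega\neq0$.
\end{proof}

\begin{prop}\label{prop:det}
If $\ep\ne\de$, then $A_{\ep,\de}(\tau)$ is invertible for some $\tau\in\calH_g$.
\end{prop}
\begin{proof}
For $U\in\GL(g,\ZZ)$, substituting $n\mapsto Un$ in \eqref{eq:series} shows that $\T[U\sigma](\tau)=\T[\sigma](U^t\tau U)$. Hence, by \eqref{eq:oneform},
\begin{equation}\label{eq:GL}
 A_{U\ep,U\de}(\tau)=U\,A_{\ep,\de}(U^t\tau U)\,U^t .
\end{equation}
The vectors $\ep$ and $\de$ differ in some coordinate. Let $U$ add that coordinate to each coordinate in which they agree. By \eqref{eq:GL} we may replace $\ep,\de$ by $U\ep,U\de$, and so assume that $\ep_j\ne\de_j$ for every $j$.

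Take $\tau=s1_g$ with $s\in\calH_1$. Every $U=\diag(\pm1,\dots,\pm1)$ fixes $\tau$, $\ep$ and $\de$. By \eqref{eq:GL} the matrix $A_{\ep,\de}(s1_g)$ commutes with all such $U$, so it is diagonal.

Its diagonal entries involve only derivatives along diagonal matrices, where \eqref{eq:series} factors:
$$
 \T[\sigma](\diag(s_1,\dots,s_g))=\prod_{j=1}^g\vartheta_{\sigma_j}(s_j),\qquad \vartheta_k(s):=\sum_{n\equiv k\bmod 2}e^{\pi i n^2s/2}.
$$
Since $\{\ep_j,\de_j\}=\{0,1\}$ for every $j$, we obtain
$$
 A_{\ep,\de}(s1_g)=(\vartheta_0\vartheta_1)^{g-1}\,(\vartheta_0\vartheta_1'-\vartheta_1\vartheta_0')\,\diag\bigl((-1)^{\de_1},\dots,(-1)^{\de_g}\bigr),
$$
with all functions evaluated at $s$. On the imaginary axis $\vartheta_0$ and $\vartheta_1$ are positive, and $\vartheta_1/\vartheta_0\to0$ as $s\to i\infty$. So $(\vartheta_1/\vartheta_0)'\ne0$ at some point $s$ of that axis, and there $A_{\ep,\de}(s1_g)$ is invertible.
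\end{proof}

\begin{rem}
The change of basis is essential. Without it, the same computation shows that the $j$-th diagonal entry vanishes whenever $\ep_j=\de_j$. Thus $\omega$ is zero at every diagonal period matrix as soon as $\ep$ and $\de$ agree in two coordinates.
\end{rem}

\end{document}
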